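# The A-D-E Classification of Cappelli, Itzykson and Zuber from the Platonic Inequality

Claude

*Autonomous unpublished manuscript*

The modular invariant partition functions of affine $A_1$ form two infinite series and three exceptionals. We give a short, self-contained proof of this theorem. A Fourier transform in one variable, followed by Euclid's algorithm, expands any invariant over the divisors of $n$ (the level plus 2). Positivity then reduces to the inequality $\frac1e+\frac1m>\frac12$ of the regular polyhedra, and five matrix entries fix the surviving coefficients. No Galois theory, Perron–Frobenius theory or trigonometric estimate is used, and the existence of the invariants is proved along with the completeness of the list.

## 1. The problem

Let $n\ge3$ be an integer and put $P_+=\{1,\dots,n-1\}$. Define matrices indexed by $P_+$ by

$$S_{ab}=\sqrt{\frac2n}\,\sin\Big(\frac{\pi ab}{n}\Big),\qquad T_{ab}=\exp\Big[\frac{\pi{\rm i}a^2}{2n}\Big]\,\delta_{a,b}.$$

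A *physical invariant* is a matrix $M$ of nonnegative integers which commutes with $S$ and $T$ and has $M_{11}=1$. We identify a matrix $M$ with the formal expression $\sum_{a,b\in P_+}M_{ab}\,\chi_a\chi_b^*$.

**Theorem** [1]. *The physical invariants are exactly the following, where $a$ runs over $P_+$:*

$$\begin{aligned}
\mathcal A_{n-1}&=\sum_a|\chi_a|^2, &&n\ge3;\\
\mathcal D_{\frac n2+1}&=\sum_{a\ \rm odd}|\chi_a|^2+\sum_{a\ \rm even}\chi_a\chi_{n-a}^*, &&n\equiv0\ ({\rm mod}\ 4);\\
\mathcal D_{\frac n2+1}&=\sum_{a\ {\rm odd},\ a<n/2}|\chi_a+\chi_{n-a}|^2+2|\chi_{n/2}|^2, &&n\equiv2\ ({\rm mod}\ 4);\\
\mathcal E_6&=|\chi_1+\chi_7|^2+|\chi_4+\chi_8|^2+|\chi_5+\chi_{11}|^2, &&n=12;\\
\mathcal E_7&=|\chi_1+\chi_{17}|^2+|\chi_5+\chi_{13}|^2+|\chi_7+\chi_{11}|^2+|\chi_9|^2\\
&\qquad+\chi_9(\chi_3+\chi_{15})^*+(\chi_3+\chi_{15})\chi_9^*, &&n=18;\\
\mathcal E_8&=|\chi_1+\chi_{11}+\chi_{19}+\chi_{29}|^2+|\chi_7+\chi_{13}+\chi_{17}+\chi_{23}|^2, &&n=30.
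\end{aligned}$$

The only repetition in the list is $\mathcal D_3=\mathcal A_3$.

The original proofs [1,2] first determine all matrices commuting with $S$ and $T$, and then impose positivity. They are long; the survey [3] outlines them. The simplest proof known to me is Gannon's [4], which avoids the commutant. It restricts the first row and column of $M$ by a Galois selection rule and a totient count. It then recovers the other rows from two lemmas of Perron–Frobenius type, the harder one quoted from [5], and it reconstructs each exceptional by a separate argument.

We return to the order of attack of [1], but work throughout in the coordinates $u=\frac{a+b}2$, $v=\frac{a-b}2$, where both halves become short. The commutant takes a few lines (Lemma 1). Each coefficient of $M$ in the commutant is then visible as a single matrix entry, once for each reduced fraction with a given denominator. Taking the fraction nearest $\frac12$ gives one inequality, which handles all $n$ together (Lemma 2). The argument assumes only finite Fourier inversion. The sources of its ingredients are given in §4.

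## 2. The Fourier background

In this section $M$ is any real matrix commuting with $S$ and $T$. The letters $d,e$ always denote positive integers with $de=n$. We write $[d\mid u]$ for 1 if $d$ divides $u$ and for 0 otherwise, and we put $\zeta=\exp[2\pi{\rm i}/n]$.

Extend $M_{ab}$ to all integers $a,b$ so that it is odd and $2n$-periodic in each index. In particular it vanishes when $n$ divides $a$ or $b$. Commutation with $T$ is equivalent to

$$M_{ab}\ne0\ \Longrightarrow\ a^2\equiv b^2\pmod{4n}.\tag{2.1}$$

Since $S^2=I$, commutation with $S$ means $M=SMS$. This is equivalent to

$$M_{ab}=\frac1{2n}\sum_{a',b'\ {\rm mod}\ 2n}M_{a'b'}\exp\Big[\frac{\pi{\rm i}(aa'-bb')}n\Big]\qquad\text{for all }a,b,\tag{2.2}$$

because the four terms $(\pm a',\pm b')$ add up to $4M_{a'b'}\sin(\pi aa'/n)\sin(\pi bb'/n)$.

Each factorisation $n=de$ supplies a solution. Let $L$ be the lattice of all $(a,b)$ with $2d\mid a+b$ and $2e\mid a-b$. Its points satisfy $4n\mid a^2-b^2$. It has basis $(d,d),(e,-e)$, hence index $2n$ in $\mathbb Z^2$, so it consists of $2n$ classes mod $2n$. The exponential in (2.2), as a character of $(a',b')$, is trivial on this basis exactly when $(a,b)\in L$. So the indicator function of $L$ obeys (2.1) and (2.2). The same holds with $d$ and $e$ exchanged, and therefore for

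$$(\Omega_e)_{ab}=[2d\mid a+b]\,[2e\mid a-b]-[2e\mid a+b]\,[2d\mid a-b].\tag{2.3}$$

This difference is odd and $2n$-periodic in each index. Thus *the matrix $\Omega_e$, restricted to $P_+$, commutes with $S$ and $T$*. Note that $\Omega_n=I$.

Now return to $M$. By (2.1) it vanishes unless $a\equiv b$ (mod 2), so it is determined by the function

$$F(u,v)=M_{u+v,\,u-v}\qquad(u,v\in\mathbb Z).$$

Oddness in $b$ gives $F(v,u)=-F(u,v)$. Only pairs $a'\equiv b'$ (mod 2) contribute to (2.2), so adding $(n,\pm n)$ to $(a,b)$ leaves $M_{ab}$ unchanged. That is, $F$ has period $n$ in each variable.

Substitute $(a,b)=(u+v,u-v)$ and $(a',b')=(x+y,x-y)$. Then $a^2-b^2=4uv$ and $aa'-bb'=2(uy+vx)$, and each $(x,y)$ mod $n$ occurs twice in the sum. So (2.1) and (2.2) give

$$F(u,v)=\zeta^{uv}F(u,v),\qquad F(u,v)=\frac1n\sum_{x,y\ {\rm mod}\ n}F(x,y)\,\zeta^{uy+vx}.\tag{2.4}$$

**Lemma 1.** *There are numbers $c_e$, one for each divisor $e$ of $n$, such that*

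$$F(u,v)=\sum_{de=n}c_e\,[d\mid u]\,[e\mid v].\tag{2.5}$$

*They satisfy*

$$c_e=F(d,je)\qquad\text{for every integer }j\text{ coprime to }d.\tag{2.6}$$

*Proof.* Transform the second variable only:

$$G(u,w)=\sum_{v\ {\rm mod}\ n}F(u,v)\,\zeta^{vw}.$$

The two equations (2.4) become

$$G(u,w)=G(u,w+u),\qquad G(u,w)=G(-w,u),$$

the second because the sum over $v$ forces $x\equiv-w$. These two moves and their inverses carry out Euclid's algorithm, so $G(u,w)=G(\gcd(u,w),0)$. Since also $G(g,0)=G(g,n)$, we get $G(u,w)=G(\gcd(u,w,n),0)$.

Define the $c_e$ recursively by requiring $G(g,0)=\sum_{d\mid g}d\,c_{n/d}$ for each divisor $g$ of $n$. Then

$$G(u,w)=\sum_{de=n}c_e\,[d\mid u]\cdot d\,[d\mid w].$$

The transform of $[e\mid v]$ is $d\,[d\mid w]$, so Fourier inversion gives (2.5).

A term $(d',e')$ of (2.5) contributes to $F(d,je)$ exactly when $d'$ divides $d$ and $e'$ divides $\gcd(je,n)=e$. As $d'e'=de$, this means $(d',e')=(d,e)$, which proves (2.6). $\square$

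In particular $c_n=F(1,0)=M_{11}$, and $c_d=F(e,d)=-F(d,e)=-c_e$. Pairing each positive coefficient in (2.5) with its negative partner, we obtain

$$M=\sum_{e:\ c_e>0}c_e\,\Omega_e.\tag{2.7}$$

## 3. The proof of the classification

Let $M$ be a physical invariant. Then $c_n=1$, and all the $c_e$ are integers by (2.6). Since $F(u,v)=-M_{u+v,\,v-u}$, positivity gives

$$F(u,v)\le0\qquad\text{whenever }0\le u\le v\le \tfrac n2.\tag{3.1}$$

**Lemma 2.** *If $c_e>0$, then $e=n$, or $e=2$, or $(e,n)$ is one of*

$$(3,12),\quad(3,18),\quad(3,30),\quad(4,24),\quad(5,30).$$

*Proof.* Let $j/d$ be a reduced fraction with $0\le j/d\le\frac12$. Then $je\le n/2$ and $F(d,je)=c_e>0$. So (3.1) forces $je<d$, that is,

$$\frac jd<\frac1e.\tag{3.2}$$

We have $e\ge2$, because $c_1=-c_n<0$. Hence $d\ne2$, since otherwise $j=1$ would violate (3.2). Now choose

$$(j,m)=\begin{cases}\big(\frac{d-1}2,\ 2d\big)&\text{if $d$ is odd},\\[2pt] \big(\frac d2-1,\ d\big)&\text{if }d\equiv0\pmod 4,\\[2pt] \big(\frac d2-2,\ \frac d2\big)&\text{if }d\equiv2\pmod 4.\end{cases}$$

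In each case $m\ge2$ and $\frac jd=\frac12-\frac1m$. The fraction is reduced, because $d-2j$ is respectively 1, 2 or 4, and $j$ is odd in the last two cases. So (3.2) reads

$$\frac1e+\frac1m>\frac12.\tag{3.3}$$

Equivalently, $(e-2)(m-2)<4$. The solutions are $m=2$, or $e=2$, or one of the five Platonic pairs

$$(e,m)=(3,4),\quad(3,3),\quad(3,5),\quad(4,3),\quad(5,3).$$

The values $m=2,3,4,5$ arise only from $d=1,6,4,10$ respectively, and $n=de$ gives the stated list. $\square$

By (2.7) and Lemma 2,

$$M=I+x_2\Omega_2+x_3\Omega_3+x_4\Omega_4+x_5\Omega_5,$$

where the $x_e$ are nonnegative integers. The term in $\Omega_2$ is present only for even $n\ge6$ (when $n=4$ we have $c_2=-c_2=0$). The term in $\Omega_3$ is present only for $n=12,18,30$, that in $\Omega_4$ only for $n=24$, and that in $\Omega_5$ only for $n=30$.

The contribution of $\Omega_e$ to $F(u,v)$ is $[d\mid u][e\mid v]-[e\mid u][d\mid v]$. From this we read off five entries of $M$:

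| $n$ | $(u,v)$ | entry | value |
|---|---|---|---|
| even, $\ge6$ | $(2,0)$ | $M_{2,2}$ | $1-x_2$ |
| $12,18,30$ | $(n/2,\,n/3)$ | $M_{5n/6,\,n/6}$ | $x_2-x_3$ |
| $24$ | $(8,6)$ | $M_{14,2}$ | $-x_4$ |
| $30$ | $(10,6)$ | $M_{16,4}$ | $x_3-x_5$ |
| $30$ | $(12,10)$ | $M_{22,2}$ | $x_5-x_3$ |

All five are nonnegative. Hence $1\ge x_2\ge x_3\ge0$ and $x_4=0$, and $x_5=x_3$ when $n=30$. So $M$ is one of

$$\begin{gathered}I,\qquad I+\Omega_2\quad(n\text{ even}),\qquad I+\Omega_2+\Omega_3\quad(n=12,18),\\ I+\Omega_2+\Omega_3+\Omega_5\quad(n=30).\end{gathered}\tag{3.4}$$

Conversely, these matrices commute with $S$ and $T$ by §2. It remains only to write them out. We will find exactly the matrices of the Theorem, which visibly have nonnegative integer entries and $M_{11}=1$.

Clearly $I=\mathcal A_{n-1}$. For $e=2$ and $a,b\in P_+$, the first term of (2.3) requires $b=n-a$ and $a\equiv\frac n2$ (mod 2). The second requires $b=a$ and $a$ even. Thus

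$$I+\Omega_2=\sum_{a\ \rm odd}|\chi_a|^2+\sum_{a\equiv n/2\ ({\rm mod}\ 2)}\chi_a\chi_{n-a}^*=\mathcal D_{\frac n2+1},$$

for either parity of $\frac n2$.

For the exceptionals, let $\chi_b$ be odd and $2n$-periodic in $b$. Then (2.3) says that row $a$ of $\Omega_e$, meaning $\sum_{b\in P_+}(\Omega_e)_{ab}\chi_b$, is the sum of $\chi_b$ over all solutions $b$ mod $2n$ of

$$b\equiv a\pmod{2e},\qquad b\equiv-a\pmod{2d}.\tag{3.5}$$

### *3.1. The invariant $\mathcal E_6$*

For $n=12$ and $e=3$, the solution of (3.5) is $b\equiv7a$ (mod 24). The rows are:

| $a$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $I+\Omega_2$ | $\chi_1$ | $\chi_{10}$ | $\chi_3$ | $\chi_8$ | $\chi_5$ | $\chi_6$ | $\chi_7$ | $\chi_4$ | $\chi_9$ | $\chi_2$ | $\chi_{11}$ |
| $\Omega_3$ | $\chi_7$ | $-\chi_{10}$ | $-\chi_3$ | $\chi_4$ | $\chi_{11}$ | $-\chi_6$ | $\chi_1$ | $\chi_8$ | $-\chi_9$ | $-\chi_2$ | $\chi_5$ |

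The sum is $\mathcal E_6$.

### *3.2. The invariant $\mathcal E_7$*

For $n=18$ and $e=3$, (3.5) is solvable only when $3\mid a$. Row $a$ is then $-(\chi_a+\chi_{a+12}+\chi_{a+24})$. This vanishes for $a=6,12$, and the rows $a=3,9,15$ give

$$\Omega_3=-|\chi_3+\chi_{15}-\chi_9|^2.$$

Adding this to $I+\Omega_2=\mathcal D_{10}$ gives $\mathcal E_7$.

### *3.3. The invariant $\mathcal E_8$*

For $n=30$ and $e=2,3,5$, the solutions of (3.5) are respectively $b\equiv29a,\ 19a,\ 11a$ (mod 60). So row $a$ of $I+\Omega_2+\Omega_3+\Omega_5$ is $\sum_{h\in H}\chi_{ha}$, where $H=\{1,11,19,29\}$ is a multiplicative group mod 60.

If $a$ is divisible by 2, 3 or 5, then $ha\equiv-a$ for $h=29$, 19 or 11 respectively. The row then equals its own negative, and vanishes. The other $a\in P_+$ make up the two cosets $H$ and $7H=\{7,13,17,23\}$, which give the two squares in $\mathcal E_8$. This completes the proof of the Theorem. $\square$

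## 4. Closing remarks

Several ingredients above are old. The odd periodic extension, the matrices $\Omega_e$, the fact that they span the commutant, and the expressions (3.4) go back to [1,2]. The expansion (2.5) is also a special case of a general theorem on invariants of Weil representations [6]. The partial Fourier transform which proves it here is a standard change of model for those representations. It is the finite analogue of the Poisson resummation used for the Coulomb gas on a torus [7].

The independence of (2.6) from $j$ is a form of the arithmetic symmetry found by Gannon and by Ruelle, Thiran and Weyers [8], although here it needs no separate proof. Our three-way choice of $j$ corresponds to the choice of $\ell_0$ in [4, §3].

What I have not found elsewhere is the passage from (2.6) to the single inequality (3.3). The saving over [4] comes from applying the sign test to the coefficients $c_e$ rather than to the first row of $M$. The coefficients determine $M$, so nothing is left to reconstruct. The first row does not determine $M$: it is the same for $\mathcal D_{10}$ and $\mathcal E_7$. On the other hand, the tools of [4] apply to every affine algebra, whereas our argument depends on the factorisation $a^2-b^2=4uv$.

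Integrality was used only in the last step before (3.4). If $M$ is merely real and nonnegative, with $M_{11}=1$, the same five entries give the convex combination

$$M=(1-x_2)\,\mathcal A+(x_2-x_3)\,\mathcal D+x_3\,\mathcal E,$$

where the coefficients of absent terms are zero. This recovers a result of Gannon [9, Lemma 4].

Finally, Gannon asks in [4, §4] whether a decisive step in this classification also occurs in other A-D-E classifications. Here one does. Inequality (3.3) is $\frac12+\frac1e+\frac1m>1$, the condition for the triangle group $(2,e,m)$ to be finite, and for the tree with three arms of lengths $2,e,m$ (counting the centre) to be a Dynkin diagram. The labels do not match the usual ones, however: in our proof $(2,3,4)$ leads to $\mathcal E_6$ and $(2,3,3)$ leads to $\mathcal E_7$. So I do not claim that (3.3) explains why the Coxeter exponents appear on the diagonal of $M$.
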